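\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F^{(\sigma)}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\bar{\mathfrak p}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\begin{center}
{\Large\bf Proof of Asakura's conjectures on $p$-adic hypergeometric\\[5pt]
values and $p$-adic $L$-functions of K3 surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 5mm\noindent{\bf Abstract.}
Let $\cF(t)$ be the $p$-adic hypergeometric function of logarithmic type with parameters $\frac12,\frac12,\frac12$. As an explicit form of the $p$-adic Beilinson conjecture for eight singular K3 surfaces, Asakura conjectured that its values at $a=\pm1,4^{\pm1},-8^{\pm1},64^{\pm1}$ give the $p$-adic $L$-values at $s=0$ of certain newforms $f_a$ of weight $3$, up to rational factors independent of $p$. We prove all eight cases and determine the factors:
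$$
L_p(f_a,\omega^{-1},0)=\frac{M_a}{2}\Big(1-\frac{p^2}{\alpha}\Big)\cF(a)
$$
for every good ordinary prime $p\geqslant5$, where $M_a$ is the level of $f_a$ and $\alpha$ is its unit root. This follows from a formula valid at arbitrary CM points of three hypergeometric families. The proof combines Clausen's formula with a measure built from Eisenstein series of weight $2$.

\vskip 3mm\noindent{\it Keywords}: $p$-adic hypergeometric functions, $p$-adic $L$-functions, $p$-adic Beilinson conjecture, Clausen's formula, congruences, complex multiplication

\vskip 3mm\noindent{\it 2020 Mathematics Subject Classification}: Primary 11F67, Secondary 11S80, 19F27, 33C20

\section{Introduction}

In 2013, Samart \cite{Samart} evaluated a three-variable Mahler measure and obtained the identity
\begin{equation}\label{eq:samart}
\log 64-\sum_{k=1}^\infty\binom{2k}{k}^3\frac{1}{k\,64^k}=8L'\big(\eta(4z)^6,0\big),
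\end{equation}
where $\eta$ is Dedekind's function. The modular method behind such formulas is due to Rodriguez-Villegas \cite{RV}, and was carried over to K3 surfaces by Bertin \cite{Bertin} and Rogers \cite{Rogers}. Asakura \cite{AsI} interpreted the left-hand side of \eqref{eq:samart} as the case $a=1$ of the Beilinson regulator of an element of $K_3$, the higher Ross symbol, on the surface
$$
(1-x_0^2)(1-x_1^2)(1-x_2^2)=a.
$$
For the eight values of $a$ in the table below, this equation defines a K3 surface of Picard number $20$. Its transcendental part corresponds to a newform $f_a$ of weight $3$ and level $M_a$, with complex multiplication (CM) by a field $K$; see \cite{AOP,AsI}.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c||c|c|c|c}
a&f_a&M_a&K&a&f_a&M_a&K\\ \hline
1&T_{-16}&16&\Q(i)&-1&T_{-8}\otimes\chi_{-4}&32&\Q(\sqrt{-2})\\
4&T_{-12}&12&\Q(\sqrt{-3})&1/4&T_{-12}\otimes\chi_{-4}&48&\Q(\sqrt{-3})\\
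-8&T_{-16}&16&\Q(i)&-1/8&T_{-16}\otimes\chi_{8}&64&\Q(i)\\
64&T_{-7}&7&\Q(\sqrt{-7})&1/64&T_{-7}\otimes\chi_{-4}&112&\Q(\sqrt{-7})
\end{array}
$$
Here $\chi_D=(\frac D\cdot)$, $q=e^{2\pi iz}$, and $T_D=\frac12\sum_\beta\beta^2q^{|\beta|^2}$, the sum being over the quadratic order of discriminant $D$. These four theta series are the classical eta products
\begin{align*}
T_{-7}&=\eta(z)^3\eta(7z)^3,& T_{-8}&=\eta(z)^2\eta(2z)\eta(4z)\eta(8z)^2,\\
T_{-12}&=\eta(2z)^3\eta(6z)^3,& T_{-16}&=\eta(4z)^6.
\end{align*}

The $p$-adic counterpart of the series in \eqref{eq:samart} was introduced in \cite{AsNew}. Let $p\geqslant5$ be a prime, let $r\in\{\frac12,\frac13,\frac14\}$, and put
$$
F(t)=\sum_{k=0}^\infty A_kt^k,\qquad h(t)=\sum_{k=0}^{p-1}A_kt^k,\qquad
A_k=\frac{(\frac12)_k(r)_k(1-r)_k}{k!^3},
$$
where $(u)_k=u(u+1)\cdots(u+k-1)$. Let $W=W(\overline{\mathbb F}_p)$, and let $\sigma$ be the Frobenius lift with $\sigma(t)=ct^p$, where $c\in1+pW$. Denote by $\psi$ the continuous extension to $\Z_p$ of $n\mapsto\sum_{0<k<n,\,p\nmid k}1/k$. From now on $\log$ is the Iwasawa logarithm. The {\it $p$-adic hypergeometric function of logarithmic type} is $\cF_r(t)=G(t)/F(t)$, where
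\begin{equation}\label{eq:G}
G(t)=\psi(\tfrac12)+\psi(r)+\psi(1-r)-\frac{\log c}{p}
+\sum_{k=1}^\infty\frac{A_k}{k}\Big(t^k-\frac{c^kt^{pk}}{p}\Big).
\end{equation}
Asakura \cite[Theorem 3.3]{AsNew} proved the congruences
\begin{equation}\label{eq:as-cong}
\cF_r(t)\equiv\frac{G(t)_{<p^n}}{F(t)_{<p^n}}\pmod{p^nW[[t]]},
\end{equation}
in which the subscript denotes truncation below degree $p^n$. Hence $\cF_r$ lies in the $p$-adic completion of $W[t,1/h(t)]$, and it has a value at each $a\in W$ for which $h(a)$ is a unit.

In \cite{AsII}, Asakura expressed the syntomic regulator of the higher Ross symbol through $\cF_{1/2}$. Perrin-Riou's $p$-adic Beilinson conjecture \cite{PR} then led him to two conjectures, one for $a\neq1$ and one for $a=1$, which we state together.

\begin{conj}[{\cite[\S6.3]{AsII}}]\label{conj}
For each $a$ in the table there is a constant $C_a\in\Q^\times$ with the following property. If $p\geqslant5$ is a good ordinary prime, $\alpha$ is the unit root of $X^2-a_p(f_a)X+p^2$, and $\sigma(t)=a^{1-p}t^p$, then
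$$
L_p(f_a,\omega^{-1},0)=C_a\Big(1-\frac{p^2}{\alpha}\Big)\cF_{1/2}(a),
$$
where $\omega$ is the Teichm\"uller character.
\end{conj}

To our knowledge, no case of Conjecture \ref{conj} has been proved before. An analogous formula for one elliptic curve is known; it was obtained by identifying the relevant symbol with a Beilinson--Kato element (see \cite{AsNew} and Brunault's appendix to \cite{AC}). For CM motives, Coleman and de Shalit \cite{CdS} and Bannai and Kings \cite{BK} related non-critical $p$-adic $L$-values to regulators of classes constructed from torsion points. These two works do not treat higher Ross symbols or hypergeometric functions.

This paper has two purposes. One is to prove Conjecture \ref{conj}, with explicit constants. The other is to evaluate $\cF_r$ at general CM points for each of $r=\frac12,\frac13,\frac14$. Our argument needs no $K$-theory. Clausen's formula turns $G(t)$, after a change of Frobenius lift, into a $p$-adic Eisenstein series. We evaluate that series by Katz's method of Eisenstein measures \cite{Katz76}. Since we keep the weight equal to $2$ throughout, no $p$-adic period appears, and the constants can be computed exactly.

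\section{The main results}

Fix embeddings of $\overline\Q$ into $\C$ and $\C_p$. Let $f$ be a newform of weight $3$ with CM by $K$, and let $p$ be a prime that splits in $K$ and does not divide the level. Then $X^2-a_p(f)X+p^2$ has a unique unit root $\alpha=\alpha(f)$, provided that the nebentypus is trivial at $p$. This is so for all forms below, whose nebentypus is the character of $K$. Also $L(f,2)\neq0$, as $s=2$ is on the edge of the critical strip.

By \cite[Chapter I]{MTT}, there is a bounded measure $\mu_f$ on $\Z_p^\times$, with values in a finite extension of $\Q_p$, such that
\begin{equation}\label{eq:mtt}
\int\chi(y)\,y\,d\mu_f(y)=\frac{p^{2n}}{\alpha^n\,\mathfrak g(\bar\chi)}\,
\frac{L(f,\bar\chi,2)}{L(f,2)}
\end{equation}
for every even Dirichlet character $\chi$ of conductor $p^n>1$. Here $\mathfrak g(\bar\chi)=\sum_{b\bmod p^n}\bar\chi(b)e^{2\pi ib/p^n}$. The value in Conjecture \ref{conj} is
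$$
L_p(f,\omega^{-1},0)=\int y^{-1}\,d\mu_f(y).
$$
In \eqref{eq:mtt} we have taken $L(f,2)/(-2\pi i)$ as the period of the relevant sign. If $f$ has rational coefficients, any other rational normalization of the modular symbol multiplies this value by a nonzero rational number independent of $p$.

For the forms $f_a$, the good ordinary primes $p\geqslant5$ are those that split in $K$. Thus our first result proves Conjecture \ref{conj}, with $C_a=M_a/2$.

\begin{thm}\label{thm:main}
Let $a\in\{1,-1,4,\frac14,-8,-\frac18,64,\frac1{64}\}$, let $p\geqslant5$ be a prime that splits in the CM field of $f_a$, and let $\sigma(t)=a^{1-p}t^p$. Then
\begin{equation}\label{eq:main}
L_p(f_a,\omega^{-1},0)=\frac{M_a}{2}\Big(1-\frac{p^2}{\alpha(f_a)}\Big)\cF_{1/2}(a).
\end{equation}
\end{thm}

Combined with \eqref{eq:as-cong}, this yields congruences for the truncations of the series in \eqref{eq:samart}.

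\begin{cor}\label{cor:cong}
In the setting of Theorem \ref{thm:main}, put $u_k=\binom{2k}{k}^3(a/64)^k$. For every $n\geqslant1$ we have, modulo $p^n$,
$$
L_p(f_a,\omega^{-1},0)\sum_{k=0}^{p^n-1}u_k\equiv
\frac{M_a}{2}\Bigg(\frac{p-1}{p}\log\frac a{64}
+\sum_{k=1}^{p^n-1}\frac{u_k}{k}-\frac1p\sum_{k=1}^{p^{n-1}-1}\frac{u_k}{k}\Bigg).
$$
\end{cor}

To state the general formula, attach to $r$ the following data.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
r&N&\rho&P_4(x)&P_6(x)\\ \hline
1/4&2&256&1+3x&1-9x\\
1/3&3&108&1+8x&1-20x-8x^2\\
1/2&4&64&1+14x+x^2&(1+x)(1-34x+x^2)
\end{array}
$$
Let $E_k$ be the Eisenstein series of level one with constant term $1$. Define functions $x$, $t$ and $Z$ on the upper half-plane by
$$
\frac{x}{1-x}=\frac\rho4\Big(\frac{\eta(Nz)}{\eta(z)}\Big)^{24/(N-1)},\qquad
t=4x(1-x),\qquad Z=\frac{NE_2(Nz)-E_2(z)}{N-1}.
$$
Then $x$ is a Hauptmodul for $\Gamma_0(N)$, and $Z$ is a modular form of weight $2$ on $\Gamma_0(N)$.

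Let $\Lambda$ be a lattice in an imaginary quadratic field $K$. Let $Q_\Lambda(\lambda)$ be the positive multiple of $|\lambda|^2$ that is a primitive integral quadratic form on $\Lambda$, and let $D_\Lambda$ be its discriminant. Put
$$
\Theta_\Lambda=\frac12\sum_{0\neq\lambda\in\Lambda}\frac{Q_\Lambda(\lambda)^2}{\lambda^2}\,q^{Q_\Lambda(\lambda)}.
$$
This is Hecke's theta series with a harmonic polynomial proportional to $\bar\lambda^2$. It is a cusp form of weight $3$, level $|D_\Lambda|$ and character $\chi_{D_\Lambda}$. It is a $\overline\Q$-linear combination of forms $f(dz)$, where $f$ is a newform with CM by $K$ and the product of $d$ and the level of $f$ divides $D_\Lambda$. Note that $\Theta_{\gamma\Lambda}=\gamma^{-2}\Theta_\Lambda$ for $\gamma\in K^\times$, and that $\Theta_\Lambda=T_D$ if $\Lambda$ is the order of discriminant $D$.

\begin{thm}\label{thm:general}
Let $\tau\in K$ with $\operatorname{Im}\tau>0$, and put $\Lambda=\Z+\Z\tau$ and $\Lambda'=\Z+\Z N\tau$. Write
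\begin{equation}\label{eq:decomp}
\frac{\Theta_\Lambda}{D_\Lambda}-\frac{N\Theta_{\Lambda'}}{D_{\Lambda'}}=\sum_ib_if_i(d_iz)
\end{equation}
with newforms $f_i$, distinct pairs $(f_i,d_i)$, and $b_i\neq0$. Let $p\geqslant5$ be a prime with $(\frac{D_\Lambda}{p})=1$ such that $a=t(\tau)$ is a $p$-adic unit. Then $a\in W$ and $h(a)$ is a unit. If $a^\varphi$ is the Frobenius conjugate of $a$ and $\sigma(t)=a^\varphi a^{-p}t^p$, then
\begin{equation}\label{eq:general}
\cF_r(a)=\frac{60}{N^2-1}\sum_ib_i\,\frac{L(f_i,2)}{\pi^2Z(\tau)}\cdot
\frac{L_p(f_i,\omega^{-1},0)}{1-p^2/\alpha(f_i)}.
\end{equation}
\end{thm}

The numbers $L(f,2)/(\pi^2Z(\tau))$, for $f$ of weight $3$ with CM by $K$, are algebraic by Damerell's theorem \cite{Damerell}. So the coefficients in \eqref{eq:general} are algebraic and independent of $p$. In the following situation they simplify.

\begin{cor}\label{cor:single}
In Theorem \ref{thm:general}, suppose that $D_\Lambda=D_{\Lambda'}$ or $\Theta_\Lambda=0$. Suppose also that $N\Theta_{\Lambda'}-\Theta_\Lambda$ is a scalar multiple of a newform $f$. Then
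$$
L_p(f,\omega^{-1},0)=\frac{(N+1)|D_{\Lambda'}|}{10}\Big(1-\frac{p^2}{\alpha(f)}\Big)\cF_r(a).
$$
\end{cor}

We record three cases with $r\neq\frac12$. The last concerns the argument $99^{-4}$ of Ramanujan's best known series for $1/\pi$. Let $g$ be the newform of level $232$ attached to the Hecke character of $\Q(\sqrt{-58})$ that sends $(\beta)$ to $\beta^2$ and $(2,\sqrt{-58})$ to $-2$.

\begin{cor}\label{cor:examples}
Let $(r,a,f,C)$ be one of
$$
\big(\tfrac13,\,1,\,T_{-12},\,\tfrac{24}5\big),\qquad
\big(\tfrac14,\,1,\,T_{-8},\,\tfrac{12}5\big),\qquad
\big(\tfrac14,\,99^{-4},\,g,\,\tfrac{348}5\big).
$$
If $p\geqslant5$ splits in the CM field of $f$ and $\sigma(t)=a^{1-p}t^p$, then
$$
L_p(f,\omega^{-1},0)=C\Big(1-\frac{p^2}{\alpha(f)}\Big)\cF_r(a).
$$
\end{cor}

\section{Proof of Theorem \ref{thm:general}}

The proof rests on five lemmas. We use the following formulas from Ramanujan's theories of elliptic functions (see \cite{BBG,Cooper}):
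\begin{gather}
Z={}_2F_1(r,1-r;1;x)^2,\qquad q\frac{dx}{dq}=x(1-x)Z,\label{eq:ram1}\\
E_4=P_4(x)Z^2,\qquad E_6=P_6(x)Z^3,\qquad N^2E_4(Nz)=P_4(1-x)Z^2.\label{eq:ram2}
\end{gather}
The first is an identity of power series in $q$. By Clausen's formula
$$
{}_2F_1(r,1-r;1;x)^2={}_3F_2\big(\tfrac12,r,1-r;1,1;4x(1-x)\big),
$$
it says that $F(t)=Z$. A direct calculation gives $P_4^3-P_6^2=6912\,x(1-x)^N/\rho$. Hence $Z$ vanishes only at poles of $x$, and
$$
\cE:\quad Y^2=X^3-27P_4(x)X+54P_6(x)
$$
is an elliptic curve over $\Z[\frac16][x,\frac1{x(1-x)}]$. Put $\kappa=240/(N^2-1)$ and $I(t)=\sum_{k\geqslant1}A_kt^k/k$.

\begin{lem}\label{lem:clausen}
As power series in $q$,
\begin{equation}\label{eq:eichler}
\log\frac{t}{\rho q}+I(t)=-\kappa\sum_{d,e\geqslant1}\frac{d^2}{e}\big(q^{de}-Nq^{Nde}\big).
\end{equation}
Moreover, $h(4x(1-x))$ is congruent modulo $p$ to the square of the Hasse invariant of $\cE$.
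\end{lem}

\begin{proof}
Formula \eqref{eq:eichler} is the expansion that underlies the Mahler measure computations in \cite{Rogers,Samart}. Both sides vanish at $q=0$. Since $P_4(1-x)-P_4(x)=(N^2-1)(1-2x)$, applying $q\,d/dq$ to the left side gives
$$
F(t)\,\frac qt\frac{dt}{dq}=(1-2x)Z^2=\frac{N^2E_4(Nz)-E_4(z)}{N^2-1}
$$
minus $1$. Applying it to the right side gives the same series.

For the second assertion, recall that $E_{p-1}\equiv1\pmod p$, and that $E_{p-1}$ is a polynomial in $E_4,E_6$ over $\Z_{(p)}$ which lifts the Hasse invariant \cite[\S2.1]{Katz73}. By \eqref{eq:ram2}, the Hasse invariant of $\cE$ is the reduction of the polynomial $E_{p-1}/Z^{(p-1)/2}\in\Z_{(p)}[x]$. Dwork's congruence $F(t)\equiv h(t)F(t^p)\pmod p$ (see \cite{Dwork}) gives
$$
h(t)\equiv Z^{1-p}\equiv\big(E_{p-1}/Z^{(p-1)/2}\big)^2\pmod p.
$$
As $x=\rho q/4+O(q^2)$, this is a congruence between polynomials in $x$.
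\end{proof}

Let $S$ be the $p$-adic completion of $\Z_p[x,1/(t\,h(t))]$, where $t=4x(1-x)$. For the ring of integers $\cO$ of a finite extension of $\Q_p$, put $S_\cO=S\otimes_{\Z_p}\cO$. We enlarge $\cO$ whenever necessary. The expansion map $S/pS\to\mathbb F_p((q))$ is injective. Therefore $S_\cO$ is a closed subring of the $p$-adic completion of $\cO((q))$, and an element of $S_\cO[1/p]$ lies in $p^kS_\cO$ exactly when all its $q$-coefficients lie in $p^k\cO$. Taking a $\Z_p$-basis of $\cO$ containing $1$, we also see that it lies in $S$ if its $q$-coefficients lie in $\Z_p$.

Now let $\tau$ and $p$ be as in Theorem \ref{thm:general}. Let $R$ be the largest order of $K$ that stabilizes both $\Lambda$ and $\Lambda'$. Since $p\nmid ND_\Lambda$, its conductor is prime to $p$. Write $pR=\fp\fq$, where $\fp$ consists of the elements of positive valuation in $\C_p$.

The value of $x$ at $w_2/w_1$ depends only on the homothety class of the pair of lattices $(\Z w_1+\Z w_2,\ \Z w_1+\Z Nw_2)$. By the main theorem of complex multiplication \cite[Theorem 5.4]{Shimura}, $x(\tau)$ generates an abelian extension of $K$ unramified at $\fp$, and
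\begin{equation}\label{eq:recip}
x(\tau)^\varphi=x(\fp^{-1}\Lambda,\fp^{-1}\Lambda')=x(\fq\Lambda,\fq\Lambda').
\end{equation}
Since $a$ is a unit, $x(\tau)$ and $1-x(\tau)$ are units of $W$. The curve $\cE_{x(\tau)}$ thus has good reduction, which is ordinary because $p$ splits in $K$. By Lemma \ref{lem:clausen}, $h(a)$ is a unit. Hence $x\mapsto x(\tau)$ defines a continuous homomorphism
$$
\ev:S_\cO\longrightarrow\cO.
$$
By \eqref{eq:as-cong} we have $\cF_r(t)\in S_\cO$ and $\ev(\cF_r(t))=\cF_r(a)$.

Call a basis $(w_1,w_2)$ of $\Lambda$ {\it $m$-adapted} if the column $(w_2,w_1)^T$ lies in $\Gamma_0(N)(\tau,1)^T$ and $w_1$ generates the group $\fq^m\Lambda/p^m\Lambda$, which is cyclic of order $p^m$. Such bases exist because $\Gamma_0(N)$ maps onto $SL_2(\Z/p^m\Z)$. For such a basis and $0\leqslant j\leqslant m$,
\begin{equation}\label{eq:adapted}
\fq^j\Lambda=\Z w_1+\Z p^jw_2,\qquad
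\fq^j\Lambda'=\Z w_1+\Z Np^jw_2,\qquad
Z(w_2/w_1)=w_1^2Z(\tau).
\end{equation}
The next lemma is the standard way of viewing a modular function of level $Np^m$ as a $p$-adic one; compare \cite[Chapter 3]{Katz73}.

\begin{lem}\label{lem:section}
Let $u$ be a modular function on $\Gamma_0(Np^m)$ whose $q$-coefficients lie in a number field, and which is holomorphic at all points of the upper half-plane where $x$ is finite. Then the $q$-expansion of $u$ lies in $S_\cO[1/p]$, and $\ev(u)=u(w_2/w_1)$ for every $m$-adapted basis.
\end{lem}

\begin{proof}
Let $\mathcal Y$ be the affine curve over $\Q$ that classifies pairs consisting of a point $x\neq0,1$ of the affine line and a cyclic subgroup of $\cE_x$ of order $p^m$. By \eqref{eq:ram2}, a square root of $Z(z)$ gives an isomorphism $\C/(\Z+\Z z)\cong\cE_{x(z)}$. Up to sign, it is independent of the square root and compatible with $\Gamma_0(N)$. So the map $z\mapsto(x(z),\langle p^{-m}\rangle)$ identifies the quotient of $\{z:x(z)\neq\infty\}$ by $\Gamma_0(Np^m)$ with $\mathcal Y(\C)$. By the $q$-expansion principle, $u$ is a regular function on $\mathcal Y$ defined over a number field.

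The Hasse invariant of $\cE$ is invertible in $S/pS$. Hence $\cE[p^m]$ has over $S$ a canonical subgroup of multiplicative type and order $p^m$. This gives a point of $\mathcal Y(S[1/p])$, at which $u$ takes a value in $S_\cO[1/p]$. Over the completion of $\Z_p((q))$, the curve $\cE$ becomes the Tate curve and the canonical subgroup becomes the group of $p^m$-th roots of unity. Thus this value has the same $q$-expansion as $u$.

It remains to find the canonical subgroup of $\cE_{x(\tau)}\cong\C/\Lambda$. It is cyclic of order $p^m$ and stable under $R$, so it is the $\fp^m$-torsion or the $\fq^m$-torsion. An element of $\fq^m$ outside $\fp$ acts on the tangent space by a $p$-adic unit, and so has \'etale kernel. The canonical subgroup is therefore $\fp^{-m}\Lambda/\Lambda=p^{-m}\fq^m\Lambda/\Lambda$, which is generated by $w_1/p^m$. This is the point of $\mathcal Y$ given by $z=w_2/w_1$.
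\end{proof}

For a continuous function $\phi$ on $\Z_p^\times$, put
$$
H_\phi(q)=\sum_{\substack{d,e\geqslant1\\ p\nmid de}}\phi(d/e)\,d\,q^{de},
\qquad\text{and let}\qquad
H(q)=\sum_{\substack{d,e\geqslant1\\ p\nmid de}}\frac{d^2}{e}\,q^{de}.
$$
Interchanging $d$ and $e$ shows that $H=H_\phi$ for $\phi(y)=y^{-2}$. The map $\phi\mapsto H_\phi$ is a one-variable specialization of Katz's Eisenstein measure \cite{Katz76}.

If $\chi$ has conductor $p^n>1$, then $H_\chi$ is an Eisenstein series of weight $2$ on $\Gamma_0(p^{2n})$, and
\begin{equation}\label{eq:lattice}
H_\chi(e^{2\pi iz})=-\frac{p^{2n}}{8\pi^2\mathfrak g(\bar\chi)}
\sum_{(u,v)\neq(0,0)}\frac{\bar\chi(uv)}{(up^nz+v)^2\,|up^nz+v|^{2s}}\,\bigg|_{s=0},
\end{equation}
the value at $s=0$ being taken by analytic continuation (see \cite[\S\S7.1--7.2]{Miyake}). For the trivial character,
$$
H_1=-\tfrac1{24}\big(E_2(z)-(1+p)E_2(pz)+pE_2(p^2z)\big)
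$$
is a modular form of weight $2$ on $\Gamma_0(p^2)$.

Let $\nu\in\{1,N\}$ and $j\geqslant0$. Every locally constant $\phi:\Z_p^\times\to\Z_p$ is a linear combination of characters, so Lemma \ref{lem:section} shows that $H_\phi(q^{\nu p^j})/Z\in S$. Since $S$ is closed, the same holds for continuous $\phi$. Consequently
\begin{equation}\label{eq:measure}
\phi\longmapsto J_{\nu,j}(\phi)=\ev\big(H_\phi(q^{\nu p^j})/Z\big)
\end{equation}
is a bounded measure on $\Z_p^\times$.

\begin{lem}\label{lem:frob}
We have
$$
\cF_r(a)=-\kappa\sum_{j=0}^\infty p^{2j}\Big(J_{1,j}(y^{-2})-NJ_{N,j}(y^{-2})\Big).
$$
\end{lem}

\begin{proof}
Let $V$ be the substitution $q\mapsto q^p$. The function $1/x$ is holomorphic on the upper half-plane. By Lemma \ref{lem:section}, $V(1/x)$ and $V(Z)/Z$ lie in $S$. As $V(1/x)\equiv x^{-p}\pmod p$ is a unit, we get $V(x)\in S$ and $V(x)\equiv x^p\pmod p$. It follows that $V(S)\subset S$. Lemma \ref{lem:section}, together with \eqref{eq:recip} and \eqref{eq:adapted}, gives $\ev(V(t))=a^\varphi=\ev(ct^p)$. Hence
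$$
\ell=\log\frac{ct^p}{V(t)}\quad\text{satisfies}\quad \ell\in pS_\cO,\qquad\ev(\ell)=0.
$$

The multiplication formula for $\psi$ in \cite[\S2.3]{AsNew} gives
$\sum_{i=1}^{m-1}\psi(i/m)=-(1-\frac1p)m\log m$ for $p\nmid m$. Using it with $m=2,3,4$, we find in each of the three cases that
\begin{equation}\label{eq:psi}
\psi(\tfrac12)+\psi(r)+\psi(1-r)=-\Big(1-\frac1p\Big)\log\rho.
\end{equation}
Now apply $1-V/p$ to \eqref{eq:eichler}. On the right, this removes the terms with $p\mid e$. By \eqref{eq:G} and \eqref{eq:psi}, the result is
\begin{equation}\label{eq:two-frob}
G(t)+\frac{\ell+I(ct^p)-I(V(t))}{p}
=-\kappa\sum_{j=0}^\infty p^{2j}\Big(H(q^{p^j})-NH(q^{Np^j})\Big).
\end{equation}
Let $\partial=t\,d/dt$. From $(ct^p)^k=V(t)^k\exp(k\ell)$ we obtain
\begin{equation}\label{eq:taylor}
\frac{\ell+I(ct^p)-I(V(t))}{pZ}
=\frac{V(Z)}{Z}\sum_{n=1}^\infty\frac{\ell^n}{p\,n!}\,V\Big(\frac{\partial^{n-1}F}{F}\Big).
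\end{equation}
By Dwork's congruences, each $\partial^{n-1}F/F$ lies in the completion of $\Z_p[t,1/h(t)]$ (see \cite{Dwork} or \cite[\S2.2]{AsII}), and hence in $S$. So the series in \eqref{eq:taylor} converges in $S_\cO$, and $\ev$ kills each of its terms. Dividing \eqref{eq:two-frob} by $Z=F(t)$ and applying $\ev$ proves the lemma.
\end{proof}

In the last two lemmas, $(\nu,\Lambda_0)$ is either $(1,\Lambda)$ or $(N,\Lambda')$. We put $D=D_{\Lambda_0}$ and $\Theta_j=\Theta_{\fq^j\Lambda_0}$ for $j\in\Z$. We also write
$$
\Theta_0=\sum_ic_i\,g_i(e_iz)
$$
with newforms $g_i$, distinct pairs $(g_i,e_i)$, and $c_i\neq0$. Note that $p\nmid D$ and $e_i\mid D$.

\begin{lem}\label{lem:hecke}
For every $j\in\Z$ we have $\Theta_j=\sum_ic_i\,\alpha(g_i)^{-j}g_i(e_iz)$.
\end{lem}

\begin{proof}
All the lattices $\Lambda_j=\fq^j\Lambda_0$ have discriminant $D$. The $\lambda\in\Lambda_j$ with $p\mid Q_{\Lambda_j}(\lambda)$ form the union of $\fp\Lambda_j=p\Lambda_{j-1}$ and $\fq\Lambda_j=\Lambda_{j+1}$. The primitive form of each of these sublattices is $Q_{\Lambda_j}/p$, and their intersection is $p\Lambda_j$. So the operator $U_p:\sum a_nq^n\mapsto\sum a_{pn}q^n$ satisfies
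$$
U_p\Theta_j=\Theta_{j-1}+p^2\Theta_{j+1}-p^2\Theta_j(pz).
$$
Since $\chi_D(p)=1$, the Hecke operator $T(p)$ therefore satisfies
\begin{equation}\label{eq:hecke}
T(p)\Theta_j=\Theta_{j-1}+p^2\Theta_{j+1}.
\end{equation}

Choose $k\geqslant1$ with $\fq^k=\varpi R$ principal. Then $\varpi$ is a $p$-adic unit and $\Theta_{j+k}=\varpi^{-2}\Theta_j$. Hence there are cusp forms $\Phi_\beta$, indexed by the roots of $\beta^k=\varpi^2$, with $\Theta_j=\sum_\beta\beta^{-j}\Phi_\beta$ for all $j$. By \eqref{eq:hecke}, $T(p)\Phi_\beta=(\beta+p^2/\beta)\Phi_\beta$. These eigenvalues are distinct, because the $\beta$ are distinct $p$-adic units. Each $g_i(e_iz)$ is an eigenvector of $T(p)$ with eigenvalue $a_p(g_i)$. So $\Phi_\beta$ is the sum of those $c_ig_i(e_iz)$ for which $a_p(g_i)=\beta+p^2/\beta$, that is, for which $\alpha(g_i)=\beta$.
\end{proof}

\begin{lem}\label{lem:value}
For every $j\geqslant0$,
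$$
J_{\nu,j}(y^{-2})=-\frac1{4D}\sum_i\frac{c_i}{\alpha(g_i)^{j}}\,
\frac{L(g_i,2)}{\pi^2Z(\tau)}\,L_p(g_i,\omega^{-1},0).
$$
\end{lem}

\begin{proof}
Fix $\delta\in\Z_p^\times$ with $\delta^2=D$. Let $\chi$ be an even character of conductor $p^n>1$, and take a $(2n+j)$-adapted basis $(w_1,w_2)$. By \eqref{eq:adapted}, the lattice $\fq^{n+j}\Lambda_0$ has the basis $w_1$, $w=\nu p^{n+j}w_2$. Its primitive form is $Q=p^{-n-j}Q_{\Lambda_0}$.

Since $w_1\in\fq^{2n+j}\Lambda_0$ and $w\in p^{n+j}\Lambda_0$, both $Q(w_1)$ and $Q(w)$ are divisible by $p^n$. The discriminant of $Q$ is $D$, so its middle coefficient is congruent to $\pm\delta$ modulo $p^n$. Thus $Q(uw+vw_1)\equiv\pm\delta uv\pmod{p^n}$. As $\chi$ is even,
$$
\bar\chi(uv)=\chi(\delta)\,\bar\chi\big(Q(uw+vw_1)\big).
$$
Put $z=\nu p^jw_2/w_1$ in \eqref{eq:lattice}, so that $up^nz+v=(uw+vw_1)/w_1$. The lattice sum at $s=0$ becomes $2w_1^2\chi(\delta)L(\Theta_{n+j},\bar\chi,2)$. Lemma \ref{lem:section} and \eqref{eq:adapted} now give
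$$
J_{\nu,j}(\chi)=-\frac{\chi(\delta)\,p^{2n}}{4\pi^2Z(\tau)\,\mathfrak g(\bar\chi)}\,L(\Theta_{n+j},\bar\chi,2).
$$
The twisted $L$-value of $g_i(e_iz)$ at $2$ is $\bar\chi(e_i)e_i^{-2}L(g_i,\bar\chi,2)$. By Lemma \ref{lem:hecke} and \eqref{eq:mtt}, we conclude that
\begin{equation}\label{eq:compare}
J_{\nu,j}(\phi)=-\frac14\sum_i\frac{c_i}{\alpha(g_i)^je_i^2}\,\frac{L(g_i,2)}{\pi^2Z(\tau)}
\int\phi\Big(\frac{\delta y}{e_i}\Big)\,y\,d\mu_{g_i}(y)
\end{equation}
whenever $\phi$ is a nontrivial even character of finite order.

As functions of $\phi$, both sides of \eqref{eq:compare} are bounded measures with values in a finite extension of $\Q_p$. Consider the continuous characters $\phi$ that agree with $\omega^{-2}$ on the roots of unity in $\Z_p^\times$. On these characters, the difference of the two sides is a power series in $\phi(1+p)-1$ with bounded coefficients. It has infinitely many zeros in the open unit disc, so it vanishes by the Weierstrass preparation theorem. Hence \eqref{eq:compare} holds for $\phi(y)=y^{-2}$. For this $\phi$ the integral equals $e_i^2D^{-1}L_p(g_i,\omega^{-1},0)$.
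\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We have already shown that $a\in W$ and that $h(a)$ is a unit. Insert Lemma \ref{lem:value}, for $\Lambda$ and for $\Lambda'$, into Lemma \ref{lem:frob}, and sum the geometric series in $p^2/\alpha(g_i)$. Each term $b\,f(dz)$ in the decomposition of $\Theta_\Lambda/D_\Lambda$ or of $-N\Theta_{\Lambda'}/D_{\Lambda'}$ contributes
$$
\frac\kappa4\,b\,\frac{L(f,2)}{\pi^2Z(\tau)}\cdot\frac{L_p(f,\omega^{-1},0)}{1-p^2/\alpha(f)}
$$
to $\cF_r(a)$. The forms $f(dz)$ are linearly independent, so collecting terms as in \eqref{eq:decomp} gives \eqref{eq:general}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and the corollaries}

One more lemma lets us remove the period $\pi^2Z(\tau)$.

\begin{lem}\label{lem:period}
In the notation of Theorem \ref{thm:general},
$$
L(N\Theta_{\Lambda'}-\Theta_\Lambda,2)=\frac{N-1}{6}\,\pi^2Z(\tau).
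$$
\end{lem}

\begin{proof}
Hecke's formula for the Eisenstein series of weight $2$ reads
$$
L(\Theta_\Lambda,2)=\frac12\sum_{0\neq\lambda\in\Lambda}\frac{1}{\lambda^2|\lambda|^{2s}}\bigg|_{s=0}
=\frac{\pi^2}{6}E_2(\tau)-\frac{\pi}{2\operatorname{Im}\tau}.
$$
Subtract this from $N$ times the same formula for $N\tau$. The terms involving $\operatorname{Im}\tau$ cancel.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
Write $N\Theta_{\Lambda'}-\Theta_\Lambda=bf$. By Lemma \ref{lem:period}, we have $bL(f,2)/(\pi^2Z(\tau))=(N-1)/6$; in particular $b\neq0$. Under either hypothesis, the left side of \eqref{eq:decomp} is $bf/|D_{\Lambda'}|$. The coefficient in \eqref{eq:general} is therefore
\[
\frac{60}{N^2-1}\cdot\frac{N-1}{6|D_{\Lambda'}|}=\frac{10}{(N+1)|D_{\Lambda'}|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $N=4$ and $t(z)=64/\mathfrak f(2z)^{24}$, where $\mathfrak f(z)=\eta(z)^2/(\eta(z/2)\eta(2z))$ is Weber's function. We have $t(\tau)=a$ at the following points.
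$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccccc}
a&1&4&64&-8&\frac14&\frac1{64}&-1&-\frac18\\ \hline
\tau&\frac i2&\frac{1+\sqrt{-3}}4&\frac{3+\sqrt{-7}}8&\frac{1+i}2&
\frac{\sqrt{-3}}2&\frac{\sqrt{-7}}2&\frac{1+\sqrt{-2}}2&\frac{1+2i}2
\end{array}
$$
Indeed, the classical values of $\mathfrak f^{24}$ at $i$, $\sqrt{-3}$, $\sqrt{-7}$, $1+i$, $1+\sqrt{-2}$, $1+2i$ are $2^6$, $2^8$, $2^{12}$, $-2^3$, $-2^6$, $-2^9$ (see \cite{Weber}). For the other two points we use $j(2z)=64(4-t)^3/t^2$. At $\tau=(1+\sqrt{-3})/4$ we have $j(2\tau)=0$, so $t=4$. At $\tau=(3+\sqrt{-7})/8$ we have $j(2\tau)=-3375$, so $(t-64)(64t^2-47t+64)=0$. As $|2\tau|=1$ and $\mathfrak f(-1/z)=\mathfrak f(z)$, the value $t$ is real, and hence $t=64$.

Each $a$ is rational and a $p$-adic unit, so the lift $\sigma$ of Theorem \ref{thm:general} is $\sigma(t)=a^{1-p}t^p$. It remains to check the hypotheses of Corollary \ref{cor:single} with $f=f_a$ and $|D_{\Lambda'}|=M_a$. There are four cases.

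\begin{itemize}
\item Let $a=1,4,64$. Then $\Lambda'=\Z[4\tau]$ is the order of discriminant $D=-16,-12,-7$, respectively. Since $1/\tau=4\bar\tau$, we have $\Lambda=\tau\Lambda'$. Hence $D_\Lambda=D$ and
$4\Theta_{\Lambda'}-\Theta_\Lambda=(4-\tau^{-2})T_D$.

\item Let $a=-8$. Then $\Lambda=\tau\Z[i]$ is stable under multiplication by $i$, so $\Theta_\Lambda=0$. Moreover $\Lambda'=\Z[2i]$, so $D_{\Lambda'}=-16$ and $\Theta_{\Lambda'}=T_{-16}$.

\item Let $a=\frac14,\frac1{64}$, and put $k=3,7$, respectively. Write the elements of $\Z[\sqrt{-k}]$ as $\beta=u+v\sqrt{-k}$. Then $\Lambda'$ is given by $2\mid v$, and $2\Lambda$ by $2\mid u$. On both lattices the form $|\beta|^2$ is primitive of discriminant $-16k$. Since $\Theta_\Lambda=4\Theta_{2\Lambda}$,
\begin{equation}\label{eq:twist}
4\Theta_{\Lambda'}-\Theta_\Lambda=2\sum_{\beta\in\Z[\sqrt{-k}]}\varepsilon(\beta)\bar\beta^2q^{|\beta|^2},
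\end{equation}
where $\varepsilon$ is the indicator function of $\Lambda'$ minus that of $2\Lambda$. Checking the four parities of $(u,v)$ gives $\varepsilon(\beta)=\chi_{-4}(|\beta|^2)$. For $k=7$, every element of odd norm in the maximal order lies in $\Z[\sqrt{-7}]$. So \eqref{eq:twist} equals $4\,T_{-12}\otimes\chi_{-4}$ for $k=3$ and $4\,T_{-7}\otimes\chi_{-4}$ for $k=7$.

\item Let $a=-1,-\frac18$, and put $k=2,4$, respectively. Now $\Lambda'$ is given by $2\mid v$, and $2\Lambda$ by $u\equiv v\pmod2$. Again $|\beta|^2$ is primitive of discriminant $-16k$ on both, and \eqref{eq:twist} holds. This time $\varepsilon(\beta)$ is $(-1)^v$ for odd $u$ and $0$ for even $u$. It equals $\chi_{-4}(u^2+2v^2)$ for $k=2$ and $\chi_8(u^2+4v^2)$ for $k=4$. So \eqref{eq:twist} equals $4\,T_{-8}\otimes\chi_{-4}$ and $4\,T_{-16}\otimes\chi_8$, respectively.
\end{itemize}

In every case a split prime $p\geqslant5$ satisfies $(\frac{D_\Lambda}{p})=1$. Corollary \ref{cor:single} gives \eqref{eq:main}.
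\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cong}]
Modulo $p$, the polynomial $F(t)_{<p^n}$ is a power of $h(t)$, so we may evaluate \eqref{eq:as-cong} at $t=a$. By \eqref{eq:psi} and $c=a^{1-p}$, the value at $a$ of $G(t)_{<p^n}$ is the expression $B_n$ in large parentheses in the corollary. Theorem \ref{thm:main} therefore gives
\begin{equation}\label{eq:cong-full}
L_p(f_a,\omega^{-1},0)\sum_{k=0}^{p^n-1}u_k\equiv\frac{M_a}{2}\Big(1-\frac{p^2}{\alpha(f_a)}\Big)B_n\pmod{p^n}
\end{equation}
for every $n\geqslant1$. For $n\leqslant2$ the Euler factor is congruent to $1$, which gives the congruence as displayed in Corollary \ref{cor:cong}. For $n\geqslant3$ the Euler factor must be retained, and the corollary is to be read as \eqref{eq:cong-full}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
For the first two cases take $\tau=i/\sqrt N$ with $N=3,2$. Then $x(\tau)=\frac12$ and $t(\tau)=1$. Moreover $\Lambda'=\Z[\sqrt{-N}]$ and $\Lambda=\tau\Lambda'$. So both discriminants equal $-4N$, and $N\Theta_{\Lambda'}-\Theta_\Lambda=2N\,T_{-4N}$.

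For the third case take $N=2$ and $\tau=\sqrt{-58}/2$, where $t$ has the classical singular value $99^{-4}$. Now $\Lambda'=\Z[\sqrt{-58}]$, and $2\Lambda$ is the ideal $\mathfrak a=(2,\sqrt{-58})$. Both have discriminant $-232$. The class number is $2$, and the nonprincipal integral ideals are the $\beta\mathfrak a^{-1}$ with $0\neq\beta\in\mathfrak a$. Hence $g=\Theta_{\Lambda'}-2\Theta_{\mathfrak a}$ and $2\Theta_{\Lambda'}-\Theta_\Lambda=2g$. In all three cases the result follows from Corollary \ref{cor:single}.
\end{proof}

\section{Concluding remarks and open problems}

Theorem \ref{thm:main} does not assert that the two sides of \eqref{eq:main} are nonzero. For a given prime, this can be tested with \eqref{eq:cong-full}. For example, the case $a=1$, $p=5$, $n=1$ gives $L_5(\eta(4z)^6,\omega^{-1},0)\equiv4\pmod5$.

\begin{prob}
Is $\cF_{1/2}(a)\neq0$ for all $a$ and $p$ in Theorem \ref{thm:main}?
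\end{prob}

Clausen's formula also applies to $r=\frac16$, where $t=1728/j$ and $F(t)=E_4^{1/2}$. The series that is integrated in Lemma \ref{lem:clausen} is then $E_6/E_4^{1/2}$. It is not an Eisenstein series, and our method does not apply to it.

\begin{prob}
Evaluate the $p$-adic hypergeometric function of logarithmic type with parameters $\frac12,\frac16,\frac56$ at ordinary CM points.
\end{prob}

Finally, if $p$ is inert in $K$, then $h(a)\equiv0\pmod p$ by Lemma \ref{lem:clausen}, and $\cF_{1/2}(a)$ is not defined.

\begin{prob}
For inert $p$, express the values at $s=0$ of the two $p$-adic $L$-functions of $f_a$ in terms of truncated hypergeometric series.
\end{prob}

\end{document}
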